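\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact settlement times for proof-of-work blockchains\\ with network delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long a proof-of-work blockchain takes to settle when blocks can be delayed by $\Delta$ time units and the adversary may follow any causal strategy. One attack is shown to be optimal for all confirmation times at once, and the Laplace transform of the resulting settlement time is found explicitly. This yields the exact error exponent, which for every $\Delta>0$ is strictly smaller than that of Nakamoto's private attack. A saddle point analysis gives an asymptotic formula for the failure probability that holds uniformly down to zero delay.
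\end{abstract}

\section{Introduction}
Anyone who accepts a payment on a proof-of-work blockchain such as Bitcoin \cite{nakamoto} has to decide how long to wait before regarding it as final. Waiting is costly, but acting early leaves time for an adversary to bring forward a competing chain. In the standard model of this trade-off, honest miners produce blocks at rate $h$, the adversary produces blocks at rate $a$, and the adversary can hold up each honest block for at most $\Delta$ time units. Dembo et al.\ \cite{dembo} and Ga\v{z}i, Kiayias and Russell \cite{gkr} proved that the protocol is secure if
\begin{equation}\label{load}
\rho=a(\Delta+1/h)<1.
\end{equation}
When $\rho>1$ it is defeated by the \emph{private attack}, in which the adversary simply grows one secret chain. As far as the threshold is concerned, the private attack is therefore the worst attack.

Condition \eqref{load} does not say how long to wait. For that one needs the probability $\eps(t)$, maximized over all attacks, that the chain is not settled after time $t$. Li, Guo and Ren \cite{lgr} described the exact relation between latency and security as open, and gave upper and lower bounds. Further bounds for confirmation by time are in \cite{grr,cg1}. To our knowledge, neither $\eps(t)$ nor its exponential decay rate has been determined for $\Delta>0$. In particular, it has not been known whether the private attack has the optimal decay rate.

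In this paper we solve these problems for all parameters satisfying \eqref{load}. We identify an optimal attack and compute the transform of the settlement time under it. The decay rate can be stated at once. Put
\begin{equation}\label{defs}
c(\theta)=\frac{he^{-\theta\Delta}}{h+\theta},\qquad
\Omega(\theta)=\theta-a+ac(\theta),\qquad
w(b)=\Delta+h\,\frac{e^{(h+ab)\Delta}-1-(h+ab)\Delta}{(h+ab)^2}.
\end{equation}
The private attack has exponent $\gamma_0=-\Omega(\theta_0)$, where $\theta_0\in(-h,0)$ solves $\Omega'(\theta)=0$. We prove that $\eps(t)\sim Ce^{-\gamma t}$, with $C$ explicit and $\gamma=-\Omega(\theta_*)$, where $\theta_*$ is the unique solution in $(\theta_0,0)$ of
\begin{equation}\label{root}
\Omega'(\theta)=h\,(c(\theta)-1)\,w(c(\theta)).
\end{equation}
Hence $\gamma<\gamma_0$ whenever $\Delta>0$: the private attack falls short of the optimum by a factor that grows exponentially in $t$. The same holds when confirmation is by depth instead of time. The gap between the exponents is of order $\Delta^2$ for short delays, but it is substantial for fast chains. For $h\Delta=1$ and $a=h/4$ one has $\gamma\approx0.55\,\gamma_0$.

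The gap has a simple cause. The race between two branches behaves like the length of an $M/G/1$ queue with load $\rho$, except that when the branches are level the adversary can make honest miners extend both. This local reward creates a pole in the transform. The private attack is governed by the saddle point $\theta_0$, and the optimal attack by the pole $\theta_*$. As $\Delta\downarrow0$ the two points merge, and neither gives a good approximation alone. This is the situation for Bitcoin itself, so we derive a formula that accounts for both.

\medskip
\noindent{\bf Connections to earlier work.}
Security against arbitrary attacks was first proved in \cite{gkl}, and with delays in \cite{pss}. For $\Delta=0$ the private attack with pre-mining \cite{sz} is optimal, see \cite[\S5]{dembo} and \cite{gr}. For $\Delta>0$ and confirmation by depth, bounds were obtained in \cite{grr,gr,du,cg1}.

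The closest work is that of Cao and Guo \cite{cg2}. They introduced the \emph{bait-and-switch} attack, proved by a Markov decision analysis that it is optimal for confirmation by depth, and evaluated its success probability for any given depth through a Markov chain. Apart from its pre-mining stage, the attack below is essentially theirs, and we do not claim its optimality for depth as new. What we add is its optimality for confirmation by time, the explicit transform, and the exact asymptotics for both time and depth.

Our notion of settlement and the use of a margin process follow \cite{blum,gkr,grr}. That a small local reward changes the exponential rate of a one-dimensional walk is familiar from pinning models \cite{giacomin}. In the saddle point analysis we subtract the pole as in \cite{vdw}, after a substitution that makes the exponent exactly quadratic uniformly in the parameters, as in \cite[\S3]{jlm}.

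\medskip
\noindent{\bf Organization of the paper.}
The model is defined in \S\ref{model}. Theorem \ref{opt} in \S\ref{attack} gives the optimal attack, and Theorem \ref{trans} in \S\ref{transform} the transform. The asymptotics of $\eps(t)$ are in Theorem \ref{main} of \S\ref{asym}. In \S\ref{more} we treat confirmation by depth, the reversal of confirmed blocks, short delays and heavy traffic. Numerical values appear in \S\ref{num}, and Appendix \ref{app} deals with the pre-mining factor.

\section{Model description and settlement measures}\label{model}
We use the continuous-time model of \cite{gr,cg1}. Honest and adversarial blocks are mined according to independent Poisson processes with rates $h>0$ and $a>0$. We assume $\Delta>0$ and \eqref{load} throughout. The blocks form a tree, rooted at an honest genesis block of height $0$ that is mined at time $0$. A block counts as its own ancestor.

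Let $x(u)$ be the largest height of a block mined by time $u$. Let $H(u)$ be the largest height of an honest block mined by time $u$, with $H(u)=0$ for $u<0$. The \emph{public height} is
\[
P(u)=H(u-\Delta).
\]
A block that exists at time $u$ is \emph{credible} if its height is at least $P(u)$. These are the blocks that an honest party can be made to accept as the tip of a longest chain.

An \emph{attack} is a rule that chooses the parent of each block at the moment it is mined. The rule may use the whole past and independent randomization, but not future mining times. The parent of an adversarial block is arbitrary, and the parent of an honest block must be credible. In particular, the adversary controls ties. Allowing blocks to become public earlier would only shrink the set of credible blocks, and would not help the adversary.

Fix a time $s\geq0$. Two blocks, not necessarily distinct, are \emph{separated} if they have no common ancestor mined after $s$. For $u\geq s$, let $y(u)$ be the largest $j$ such that at time $u$ there is a separated pair with both heights at least $j$. Thus $y(s)=x(s)$. We call $u$ \emph{unsettled} if $y(u)\geq P(u)$, and define the \emph{settlement time} and \emph{settlement depth}
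\[
T=\sup\{u-s:u\text{ unsettled}\},\qquad K=\sup\{y(u)-H(s):u\text{ unsettled}\}.
\]
At any time after $s+T$, all credible blocks share their first ancestor mined after $s$. This ancestor never changes. Indeed, a new block leaves the old credible blocks credible, and an increase of $P$ shrinks the credible set without emptying it. We wish to determine
\[
\eps_s(t)=\sup_{\text{attacks}}\Prob(T>t),\qquad \hat\eps_s(k)=\sup_{\text{attacks}}\Prob(K\geq k),
\]
and their suprema over $s$, denoted by $\eps_\infty(t)$ and $\hat\eps_\infty(k)$.

One property of $y$ will be used repeatedly. After time $s$,
\begin{equation}\label{yfact}
\text{a new block of height $j$ can change $y$ only if $j=y+1\leq x$, and then $y$ grows by one.}
\end{equation}
To see this, note that the new block is not separated from itself. If it is separated from an old block of height $i$, then so is its parent, whence $\min(j-1,i)\leq y$. So $\min(j,i)>y$ forces $j=y+1\leq i$.

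Finally, define the \emph{lead} $l(u)=x(u)-H(u)$. Let $r(u)\in[0,\Delta]$ be the time remaining until the public height reaches $H(u)$.

\section{An optimal attack}\label{attack}
\subsection{The attack and its margin chain}\label{chain}
Up to time $s$, the attack places each adversarial block on a highest block. It places an honest block on a highest block if $l=0$, and on a block of height $P$ if $l\geq1$.

From time $s$ on it maintains two \emph{tips}. Initially these are a highest block and a block of height $H(s)$, which may coincide. Put $n=H$ if $P=H$, and $n=H-1$ otherwise.
\begin{itemize}
\item An adversarial block extends the lower tip if that tip is below height $H$, and the higher tip otherwise.
\item An honest block extends a tip of height $n$ if there is one. Otherwise it extends any block of height $n$ and is then ignored.
\end{itemize}
A block that extends a tip replaces that one tip, so the tips remain separated. Since $n\geq P$, the rule for honest blocks is permitted.

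One tip always has height $H$. Write $n+m$ for the height of the other, and let $\varphi=r$ if $r>0$ and $\varphi=\infty$ if $r=0$. We call $n$ the \emph{base}, $m$ the \emph{margin} and $\varphi$ the \emph{phase}. By inspection of the rules, $X=(n,m,\varphi)$ is a Markov process with the following moves.
\begin{itemize}
\item[(M1)] An adversarial block increases $m$ by one.
\item[(M2)] An honest block sets $\varphi=\Delta$ if $\varphi=\infty$. If $\varphi\leq\Delta$ and $m=0$, it sets $m=1$. In the other cases it has no effect.
\item[(M3)] A finite phase decreases at unit speed. When it reaches $0$, the state becomes $(n+1,m-1,\infty)$.
\end{itemize}
This is the \emph{margin chain}. The move from $m=0$ to $m=1$ in (M2) will be called a \emph{bonus}. Without bonuses we obtain the private attack, with $n+m$ the height of the secret chain.

The moves (M3) divide time into independent \emph{cycles}. The length of a cycle is $\Delta$ plus an exponential time with rate $h$, and has Laplace transform $c$. Since $\rho<1$, every stay in $\{m\geq0\}$ is finite, and after each stay there is a fixed positive probability of no return. So there is a last time $T^*$ at which the margin drops from $0$ to $-1$. Let $K^*$ be the base just before that time. If time is counted from $s$ and heights from $H(s)$, the initial state is
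\begin{equation}\label{init}
(0,l(s),\infty)\ \text{ if } r(s)=0,\qquad (-1,l(s)+1,r(s))\ \text{ if } r(s)>0.
\end{equation}

\begin{theorem}\label{opt}
For each $s\geq0$, the attack above maximizes $\Prob(T>t,\,K\geq k)$ simultaneously for all $t\geq0$ and all integers $k$. Under this attack, $(T,K)$ has the law of $(T^*,K^*)$.
\end{theorem}

The proof takes up the rest of this section. The main obstacle is that a general attack can keep adversarial blocks on top of one branch while the other branch lags behind. The margin chain has no such state. We bound the value of each of these blocks by giving the adversary one busy period of an $M/G/1$ queue free of risk.

\subsection{Properties of the value function}
Fix $k$. For real $t$, let $v(t;n,m,\varphi)$ be the probability that the margin chain, started at time $0$ in $(n,m,\varphi)$, has $m(u)\geq0$ and $n(u)+m(u)\geq k$ at some time $u\geq\max(t,0)$.

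Let $(B,N)$ be the duration and the number of services of a busy period in the $M/G/1$ queue with arrival rate $a$ and with cycles as service times. Let $(B_l,N_l)$ be the sum of $l$ independent copies, and put
\[
V(t;n,m,\varphi;l)=\E\,v(t-B_l;\,n+N_l,m,\varphi).
\]
By the strong Markov property, for every finite stopping time $\tau$ of the margin chain,
\begin{equation}\label{super}
V(t;X(0);l)\geq\E\,V(t-\tau;X(\tau);l).
\end{equation}

\begin{lemma}\label{mono}
The function $V$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is nonincreasing in $t$ and nondecreasing in $n$, $m$, $\varphi$ and $l$.
\item[\rm(ii)] $V(t;n+1,m-1,\varphi';l)\leq V(t;n,m,\varphi;l)$ for all phases $\varphi$ and $\varphi'$.
\item[\rm(iii)] $V(t;n,m,\varphi;l+1)\leq V(t;n,m+1,\varphi;l)$. Equality holds if $m\geq1$, and also if $m=0$ and $\varphi\in\{\Delta,\infty\}$.
\end{itemize}
\end{lemma}
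\begin{proof}
Monotonicity in $t$ and $n$ is clear, and it implies monotonicity in $l$. For the other claims we may condition on $(B_l,N_l)$, and so assume $l=0$.

Two chains that differ only in their margin stay ordered when driven by the same arrivals, because a bonus raises the margin by just one. This gives monotonicity in $m$.

From $(n,m,\varphi)$ the chain reaches any smaller phase with base $n$ and margin at least $m$. It reaches any phase $\varphi'$ with base $n+1$ and margin at least $m-1$. Applying \eqref{super} at these times completes the proof of (i) and proves (ii).

For (iii), start in $(n,m+1,\varphi)$ and consider the successive times at which the phase returns to $\varphi$. The gaps between them are independent, distributed as cycles, and independent of the adversarial arrivals. Each gap contains one move (M3). Stop at the first of these times at which the number of gaps exceeds the number of adversarial arrivals. The elapsed time and the number of gaps then have the law of $(B,N)$. The state is $(n+N,m+i,\varphi)$, where $i\geq0$ counts the bonuses. The inequality follows from \eqref{super} and (i).

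In the cases listed for equality, the margin before time $B$ is at least $1$ whenever the phase is finite. Hence $i=0$. Moreover $m(B)\geq0$, and $n(u)+m(u)$ is nondecreasing. So if a time before $B$ meets the conditions in the definition of $v$, then $B$ meets them too, and \eqref{super} is an equality.
\end{proof}

\subsection{Comparison with an arbitrary attack}
Consider now any attack. To its tree at a time $u\geq s$ we assign the state $(n,m,\varphi;l)$, where $l$ is the lead and
\[
n=\max\{P,\min(y,H-1)\},\qquad m=\min(y,H)-n.
\]
If $n<H$, then $\varphi\in(0,\Delta]$ is the time remaining until $P$ exceeds $n$. If $n=H$, then $\varphi=\infty$. There are three types of state.
\begin{itemize}
\item[(a)] $y<P$. Then $n=P$ and $m=y-P<0$.
\item[(b)] $P\leq y<H$. Then $n=y$, $m=0$ and $\varphi\leq\Delta$.
\item[(c)] $y\geq H$. Then $(n,m,\varphi)$ equals $(H,0,\infty)$ if $P=H$, and $(H-1,1,r)$ otherwise.
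\end{itemize}
For type (c), the equality cases of Lemma \ref{mono}(iii) give
\begin{equation}\label{typec}
V(t;n,m,\varphi;l)=v(t;n,m+l,\varphi).
\end{equation}

\begin{lemma}\label{upper}
Let $t\geq0$. Given the history up to time $s$, the probability that some $u\geq s+t$ is unsettled and has $y(u)\geq k$ is at most $V(t;n(s),m(s),\varphi(s);l(s))$.
\end{lemma}
\begin{proof}
Let $s=\tau_0<\tau_1<\cdots$ consist of $s$, $s+t$, the mining times after $s$, and the times at which the phase reaches $0$. Between these epochs $n$, $m$ and $l$ are constant, and $\varphi$ moves as in the margin chain.

We claim that at each epoch the value of $V$ in the new state is at most its value after the corresponding move (M1), (M2) or (M3) with $l$ unchanged. Call the latter the \emph{reference value}. We omit the time argument, and use primes for new values.

\emph{Case 1: an adversarial block.} The reference value is $V(n,m+1,\varphi;l)$. If the block raises $x$, then $y$ is unchanged by \eqref{yfact}. Only $l$ changes, and Lemma \ref{mono}(iii) applies. If the block raises $y$, then $l$ is unchanged. A state of type (a) becomes $(n,m+1,\varphi;l)$. A state of type (b) becomes $(n,1,\varphi;l)$ if $y+1=H$, and $(n+1,0,\varphi';l)$ otherwise, where Lemma \ref{mono}(ii) applies. In all remaining situations the state is unchanged.

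\emph{Case 2: an honest block of height $j\leq H$.} Here $P<j\leq H$, so $\varphi\leq\Delta$, and $x$ and $H$ are unchanged. By \eqref{yfact}, $y$ can change only in type (b). In that type (M2) gives a bonus, and the comparison is the one made in Case 1.

\emph{Case 3: an honest block of height $j>H$, while $y<H$.} By \eqref{yfact}, $y$ is unchanged, and hence so are $n$ and $m$. A finite phase is unchanged, an infinite phase becomes $\Delta$, and $l'\leq l$. Lemma \ref{mono}(i) applies.

\emph{Case 4: an honest block of height $j>H$, while $y\geq H$.} If $\varphi=\infty$, the reference value is $V(H,0,\Delta;l)=v(H,l,\Delta)$. Otherwise it is $v(H-1,l+1,\varphi)\geq v(H,l,\Delta)$. The new state has $H\leq n'<j$, so $\varphi'=\Delta$. Furthermore
\[
n'+m'+l'=\min(y',j)+x'-j\leq x=H+l.
\]
Indeed, $x'=x$ if $j\leq x$, while $x'=j$ and $y'=y\leq x$ if $j=x+1$. Parts (iii), (ii) and (i) of Lemma \ref{mono} now give
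\[
V(n',m',\Delta;l')\leq v(n',m'+l',\Delta)\leq v(H,n'+m'+l'-H,\Delta)\leq v(H,l,\Delta).
\]

\emph{Case 5: the phase reaches $0$.} The public height jumps to $n+i$ for some $i\geq1$, and the new state is $(n+i,m-i,\varphi';l)$. By Lemma \ref{mono}(i) and (ii) its value is at most $V(n+1,m-1,\infty;l)$.

This proves the claim. Given the history at $\tau_i$, the time and the kind of the next epoch have the same law as in the margin chain. By the claim and \eqref{super}, the values $V(s+t-\tau_i;\,\cdot\,)$ in the states at the epochs $\tau_i$ form a nonnegative supermartingale.

Suppose that $u\geq s+t$ is unsettled with $y(u)\geq k$. Then the last epoch $\tau_i\leq u$ has the same properties. At that epoch $m\geq0$ and
\[
n+m+N_l\geq\min(y,H)+x-H\geq y\geq k,
\]
so the supermartingale equals $1$. The maximal inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
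At time $s$ we have $y=x$, so the state is of type (c). Count heights from $H(s)$. By \eqref{typec}, the bound in Lemma \ref{upper} equals the value of $v$ in the state \eqref{init}. By Lemma \ref{mono}(i) and (ii), for $0<r\leq r'\leq\Delta$,
\begin{equation}\label{lex}
v(t;0,l,\infty)\leq v(t;-1,l+1,r)\leq v(t;-1,l+1,r')\leq v(t;0,l+1,\infty).
\end{equation}
The bound is therefore nondecreasing in $(l(s),r(s))$ for the lexicographic order.

Under our attack, before time $s$, an adversarial block maps $(l,r)$ to $(l+1,r)$. An honest block maps it to
\begin{equation}\label{pre}
(0,\Delta)\ \text{ if } l=0,\qquad (l-1,\Delta)\ \text{ if } l\geq1,\ r=0,\qquad (l,r)\ \text{ if } l\geq1,\ r>0.
\end{equation}
Both maps preserve the lexicographic order, and so does the decrease of $r$ between arrivals. Under any attack, an adversarial block leads to a pair that is at most $(l+1,r)$. An honest block that raises $H$ leads to at most $(\max(l-1,0),\Delta)$. An honest block that does not raise $H$ requires $r>0$ and leaves the pair unchanged. In either case the result is at most \eqref{pre}. By induction over the arrivals, our attack maximizes $(l(s),r(s))$ on every sample path.

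Our attack also attains the bound. Whenever $m\geq0$, both tips are credible. Just before a stay in $\{m\geq0\}$ ends we have $m=0$, so that $y\geq n+m$, and $n+m$ is nondecreasing. Hence the event defining $v$ implies the event in Lemma \ref{upper}.

Finally, since $y$ is nondecreasing, $\{T>t,K\geq k\}$ is the increasing union of the events in Lemma \ref{upper} for $t'\downarrow t$. In the same way, the events defining $v$ increase to $\{T^*>t,K^*\geq k\}$.
\end{proof}

From now on $T$, $K$, $l$ and $r$ refer to the optimal attack. The process $(l,r)$ is monotone and starts in its least state $(0,0)$, so its law increases with $s$. It converges to a stationary law, see Appendix \ref{app}. By \eqref{lex}, $\eps_\infty$ and $\hat\eps_\infty$ are obtained by using the stationary law in \eqref{init}. We refer to this as the case $s=\infty$.

\section{Transform of the settlement time and depth}\label{transform}
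For $\omega\geq0$ and $0<\xi\leq1$, put
\[
b=\E[e^{-\omega B}\xi^N],\qquad \theta=\omega+a-ab.
\]
We use the classical busy period equation \cite{takacs}: $b=\xi c(\omega+a-ab)$, and for $\re\omega>0$ this equation has no other solution with $|b|\leq1$. Define
\begin{equation}\label{D}
D(b,\theta)=1-ab\Bigl(\Delta+\frac1{h+\theta}\Bigr)+h(1-b)w(b),\qquad
\Pi_s(b,\theta)=\E\bigl[b^{l(s)}e^{-\theta r(s)}\bigr].
\end{equation}

\begin{theorem}\label{trans}
For $s\in[0,\infty]$,
\begin{equation}\label{F}
\E[e^{-\omega T}\xi^K]=\frac{(1-\rho)\,c(\theta)\,\Pi_s(b,\theta)}{D(b,\theta)}.
\end{equation}
\end{theorem}
\begin{proof}
Give a piece of path the weight $e^{-\omega u}\xi^i$, where $u$ is its duration and $i$ its number of moves (M3). We omit the base from the state, and abbreviate
\[
\mu=h+ab,\qquad q=e^{-\mu\Delta},\qquad g=\frac{e^{\mu\Delta}-1}{\mu},\qquad \kappa=\frac{a+h}{\mu},\qquad \chi=1-\kappa b=\frac{h(1-b)}{\mu}.
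\]

\emph{Descent to $(0,\infty)$.} No bonus occurs on the way down from a positive margin. The passage from $(m,\infty)$ with $m\geq0$ consists of $m$ busy periods and has expected weight $b^m$. From $(m,\varphi)$ with $m\geq1$ and $\varphi\leq\Delta$, the expected weight is
\[
\xi e^{-\omega\varphi}b^{m-1}e^{-a\varphi(1-b)}=\xi b^{m-1}e^{-\theta\varphi}.
\]
Taking account of the initial base in \eqref{init}, the first descent contributes the factor $\Pi_s(b,\theta)$.

\emph{Descent from margin $0$ to margin $-1$.} Let $U$ and $U(\varphi)$ be the expected weights of this passage from $(0,\infty)$ and from $(0,\varphi)$, $\varphi\leq\Delta$. In the latter state any arrival raises the margin to $1$. Conditioning on the first arrival, and using $\omega+a+h=\theta+\mu$, we get
\[
U(\varphi)=\xi e^{-\theta\varphi}\bigl[e^{-\mu\varphi}+\kappa(1-e^{-\mu\varphi})U\bigr],\qquad (\theta+\mu)U=abU+hU(\Delta).
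\]
Since $b=\xi c(\theta)$, it follows that $U=b[q+\kappa(1-q)U]$. Thus
\begin{equation}\label{U}
U=b/J,\qquad J=\kappa b+\chi/q=1+\chi\mu g.
\end{equation}

\emph{Return to margin $0$.} Start in $(-1,\infty)$. Until the return there are no bonuses, so the margin after $j$ cycles is $-1+S_j$, where $(S_j)$ is a random walk with steps at least $-1$. No return occurs in the first $j$ cycles if and only if $S_1,\dots,S_j<0$. Reversing the order of these cycles preserves the weight. It turns the event $\{S_1,\dots,S_j<0,\,S_j=-i\}$ into the event that the walk first hits $-i$ at step $j$; this is the duality of \cite[\S XII.2]{feller}. Hence the cycle starts that precede the return and have margin $-1-i$ carry total expected weight $b^i$, for each $i\geq0$.

The return takes place $u$ time units into such a cycle if the $(i+1)$st adversarial block of the cycle arrives then. Summing over $i$ gives the weighted density
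\[
\sum_{i\geq0}b^i\,ae^{-au}\frac{(au)^i}{i!}\,e^{-\omega u}=ae^{-\theta u}.
\]
Independently, the cycle is in phase $\infty$ at that moment with probability $e^{-hu}$. It is in phase $d\varphi$ with probability $he^{-h(u-\Delta+\varphi)}d\varphi$, provided $u\geq\Delta-\varphi$. Integrating over $u$, we find that margin $0$ is entered with weight
\[
\frac a{h+\theta}\ \text{ in phase }\infty,\qquad ac(\theta)e^{\theta\varphi}d\varphi\ \text{ in phase }d\varphi,\quad 0<\varphi\leq\Delta.
\]
For $\omega=0$ and $\xi=1$ the total is $\rho$, which is therefore the return probability. A return followed by a descent to margin $-1$ has expected weight
\begin{equation}\label{R}
R=\frac{aU}{h+\theta}+ac(\theta)\int_0^\Delta e^{\theta\varphi}U(\varphi)\,d\varphi
=\frac{aU}{h+\theta}+ab\bigl[qg+\kappa(\Delta-qg)U\bigr].
\end{equation}
By \eqref{U} and the identity $w(b)=(hg+ab\Delta)/\mu$,
\begin{equation}\label{JR}
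J(1-R)=1+\chi\mu g-\frac{ab}{h+\theta}-ab\bigl[\chi g+(1-\chi)\Delta\bigr]=D(b,\theta).
\end{equation}

The path up to $T^*$ consists of the two descents and any number of returns with descents, after which there is no further return. The base at time $T^*$ is $K^*+1$. Therefore
\begin{equation}\label{renew}
\E[e^{-\omega T}\xi^{K+1}]=\Pi_s(b,\theta)\,\frac{(1-\rho)\,U}{1-R},
\end{equation}
and \eqref{F} follows from \eqref{U} and \eqref{JR}.
\end{proof}

For the private attack with the same pre-mining, the computation gives $U=b$, $U(\varphi)=\xi e^{-\theta\varphi}$ and $R=ab(\Delta+1/(h+\theta))$. So the corresponding pair $(T^0,K^0)$ satisfies \eqref{F} with the term $h(1-b)w(b)$ deleted from $D$.

\section{Asymptotics for the settlement time}\label{asym}
\subsection{The pole and the saddle point}
Take $\xi=1$, so that $b=c(\theta)$ and $\omega=\Omega(\theta)$. Write $\Pi_s(\theta)=\Pi_s(c(\theta),\theta)$ and
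\[
D(\theta)=D(c(\theta),\theta)=\Omega'(\theta)+h(1-c(\theta))\,w(c(\theta)).
\]
Clearly $\Pi_0=1$. In Appendix \ref{app} we show that, with $Q=e^{-(a+h)\Delta}$,
\begin{equation}\label{Pinf}
\Pi_\infty(\theta)=\frac{\pi_0\,\theta}{\Omega(\theta)}\Bigl[Q+h\,\frac{e^{-\theta\Delta}-Q}{a+h-\theta}\Bigr],\qquad
\pi_0=\Prob(l(\infty)=0)=\frac{(1-\rho)(a+h)}{h+aQ}.
\end{equation}
We also show there that, for all $s\in[0,\infty]$ and all $\theta\in(-h,0)$ with $\Omega(\theta)<0$,
\begin{equation}\label{Pbound}
1\leq\Pi_s(\theta)\leq1+h(1+e^{h\Delta})/|\Omega(\theta)|.
\end{equation}
Since $|\Pi_s(\theta')|\leq\Pi_s(\theta)$ for $\re\theta'\geq\theta$, this bounds $\Pi_s$ on half-planes, uniformly in $s$.

The function $\Omega$ is strictly convex on $(-h,\infty)$ and tends to infinity at $-h$. Also $\Omega(0)=0$ and $\Omega'(0)=1-\rho$. It therefore has its minimum $-\gamma_0<0$ at a point $\theta_0\in(-h,0)$. The function $w$ is positive and increasing, and $c$ is decreasing with $c(0)=1$. So $D'>0$ on $[\theta_0,0]$, and $D(\theta_0)<0<D(0)$. Hence \eqref{root} has a unique root $\theta_*$ in $(\theta_0,0)$, and $\gamma=-\Omega(\theta_*)$ satisfies $0<\gamma<\gamma_0$. Put
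\[
C_s=\frac{(1-\rho)\,c(\theta_*)\,\Pi_s(\theta_*)\,\Omega'(\theta_*)}{\gamma\,D'(\theta_*)}>0,
\]
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{main}
As $t\to\infty$,
\begin{equation}\label{unif}
\eps_s(t)=C_s\,e^{-\gamma t}\Bigl(\Phi(z)+\frac{\Phi'(z)}{z}\Bigr)\bigl(1+O(t^{-1})\bigr),\qquad z=\sqrt{2(\gamma_0-\gamma)t}.
\end{equation}
The error term is uniform in $s\in[0,\infty]$, and in all $(a,h,\Delta)$ with $\Delta>0$ that lie in a compact subset of $\{a>0,\ h>0,\ \Delta\geq0,\ \rho<1\}$. For fixed parameters there is an $\eta>0$ such that
\begin{equation}\label{pure}
\eps_s(t)=C_s\,e^{-\gamma t}\bigl(1+O(e^{-\eta t})\bigr),
\end{equation}
whereas for the private attack
\begin{equation}\label{priv}
\Prob(T^0>t)\sim\frac{(1-\rho)\,c(\theta_0)\,\Pi_s(\theta_0)}{\gamma_0\sqrt{2\pi\Omega''(\theta_0)\,t}}\;e^{-\gamma_0t}.
\end{equation}
\end{theorem}

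\subsection{Contour integral representation}
Both $c$ and $-c'$ are Laplace transforms of positive measures with densities, and $a|c'(\theta_0)|=1$. On the half-plane $\re\theta\geq\theta_0$ we thus have
\begin{equation}\label{strict}
\re\Omega(\theta)<\Omega(\re\theta)\ \text{ for nonreal }\theta,\qquad |\Omega'(\theta)-1|<1\ \text{ for }\theta\neq\theta_0.
\end{equation}
The second inequality shows that $\Omega$ is injective on this half-plane, and that $\Omega'$ vanishes there only at $\theta_0$. Define
\[
f(\theta)=-\frac{(1-\rho)\,c(\theta)\,\Pi_s(\theta)\,\Omega'(\theta)}{\Omega(\theta)\,D(\theta)}.
\]
As $|\theta|\to\infty$ in the strip $\theta_0\leq\re\theta\leq3a$, we have $c(\theta)=O(|\theta|^{-1})$ and $D(\theta)\to1+hw(0)$. So $D$ has finitely many zeros in the strip, and $f(\theta)=O(|\theta|^{-2})$.

\begin{lemma}\label{contour}
Let $\vartheta\in[\theta_0,0)$ be such that $D$ has no zero with real part $\vartheta$. For $t>0$,
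\begin{equation}\label{rep}
\eps_s(t)=\sum\operatorname{Res}\bigl(e^{t\Omega}f\bigr)+\frac1{2\pi i}\int_{\re\theta=\vartheta}e^{t\Omega(\theta)}f(\theta)\,d\theta,
\end{equation}
where the sum runs over the zeros of $D$ with $\vartheta<\re\theta<3a$. The residue at $\theta_*$ is $C_se^{-\gamma t}$. Every other zero in the sum has $\re\Omega(\theta)<-\gamma$.
\end{lemma}
\begin{proof}
We first continue the identities of \S\ref{transform} to the left. As functions of $\omega$, the quantities $b$, $U$ and $R$ are Laplace transforms of positive measures. The abscissa of convergence of such a transform is a singular point \cite[Chap.~II, Thm.~5b]{widder}. The inverse of $\Omega$ on $(\theta_0,\infty)$ is analytic. Consequently, as $\theta$ decreases from $0$ towards $\theta_0$, the three transforms converge at $\omega=\Omega(\theta)$ and satisfy $b=c(\theta)$ and \eqref{U}--\eqref{JR}, for as long as $J$ stays positive.

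On that range \eqref{R} gives $R\geq aU/(h+\theta)$, so that $D\leq J-ab/(h+\theta)$. Thus $D$ becomes negative before $J$ can vanish. It follows that the transforms converge on an open half-plane containing $-\gamma$, and that $R=1$ at $\omega=-\gamma$.

Now let $\re\theta>\theta_0$, and suppose that $\omega=\Omega(\theta)$ has $\re\omega\geq-\gamma$. The point $\theta'=\omega+a-ab(\omega)$ satisfies
\[
\re\theta'\geq\re\omega+a-ab(\re\omega)>\theta_0,
\]
and $\Omega(\theta')=\omega$ by continuation of the busy period equation. Injectivity gives $\theta'=\theta$. So \eqref{U} and \eqref{JR} hold at $\theta$, and $J\neq0$ because $JU=c(\theta)\neq0$. The measure with transform $R$ has a density, since a return begins with an exponential holding time. Therefore $|R(\omega)|<1$ unless $\omega=-\gamma$, and $D(\theta)\neq0$ unless $\theta=\theta_*$. This proves the last assertion.

Next, $\Prob(T\leq t)$ is the Bromwich integral of $e^{\omega t}\,\E[e^{-\omega T}]/\omega$. By \eqref{F} the integrand is $O(|\omega|^{-2})$ in the strip $a\leq\re\omega\leq3a$. We may thus integrate along the image under $\Omega$ of the line $\re\theta=3a$, which lies in that strip. This gives
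\[
1-\eps_s(t)=-\frac1{2\pi i}\int_{\re\theta=3a}e^{t\Omega(\theta)}f(\theta)\,d\theta.
\]
Move the line to $\re\theta=\vartheta$. The only zero of $\Omega$ that is crossed is $\theta=0$, where $f$ has residue $-1$. This yields \eqref{rep}, and the residue at the simple zero $\theta_*$ is read off from $f$.
\end{proof}

\subsection{Saddle point analysis}
\begin{proof}[Proof of Theorem \ref{main}]
By compactness it suffices to prove \eqref{unif} uniformly near each parameter point. Uniformity in $s$ comes from \eqref{Pbound}. Below, $\eta$ denotes small positive constants.

Consider first a point with $\Delta>0$, and take $\vartheta\in(\theta_0,\theta_*)$ in Lemma \ref{contour}. Write the residues at the zeros other than $\theta_*$ as integrals over small circles. On these circles, and by \eqref{strict} on the line, $\re\Omega\leq-\gamma-\eta$. With a smaller $\eta$, the same contours work for nearby parameters. This gives \eqref{pure} locally uniformly. It also gives \eqref{unif}, since $\Phi(z)+\Phi'(z)/z=1+O(e^{-z^2/2})$ for large $z$.

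Consider next a point with $\Delta=0$. There $D=\Omega'$, whose only zero in the strip is the simple zero $\theta_0$. By Rouch\'e's theorem, for nearby parameters with $\Delta>0$, the point $\theta_*$ is the only zero of $D$ in the union of the strip and a disk of fixed radius around $\theta_0$. Moreover $\theta_*-\theta_0\to0$ as $\Delta\to0$. Take $\vartheta=\theta_0$ in \eqref{rep}, so that
\[
\eps_s(t)=C_se^{-\gamma t}+I,\qquad I=\frac1{2\pi i}\int_{\re\theta=\theta_0}e^{t\Omega(\theta)}f(\theta)\,d\theta.
\]
By \eqref{strict}, the part of the line outside a small fixed neighborhood of $\theta_0$ contributes $O(e^{-(\gamma_0+\eta)t})$, uniformly for small $\Delta$.

Near $\theta_0$ introduce the variable $\zeta$ by
\[
\Omega(\theta)=-\gamma_0+\tfrac12\zeta^2,\qquad \zeta'(\theta_0)=\sqrt{\Omega''(\theta_0)}.
\]
Since $\Omega''(\theta_0)$ is bounded away from zero, this map is conformal on a disk of fixed radius. It is real on the real axis, and sends $\theta_*$ to $\zeta_*=\sqrt{2(\gamma_0-\gamma)}$. Subtract the pole by writing
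\[
f(\theta)\,d\theta=\Bigl(\frac{C_s}{\zeta-\zeta_*}+G(\zeta)\Bigr)d\zeta.
\]
The function $G$ is analytic on a fixed disk around $0$. It is uniformly bounded on the boundary, and hence inside. Because $\Omega'(\theta_0)=0$ and $D(\theta_0)\neq0$, we have $f(\theta_0)=0$, and therefore $G(0)=C_s/\zeta_*$.

The remaining part of the line is mapped to an arc that is tangent to the imaginary axis and meets the real axis only at $0$. Replace this arc by a segment $\zeta=ip$, $|p|\leq p_0$, and two short horizontal pieces on which $\re\zeta^2\leq-\eta$. The real pole $\zeta_*$ is not crossed. Insert $G(ip)=G(0)+ipG'(0)+O(p^2)$, note that the linear term integrates to zero, and extend the range of integration. This yields
\[
e^{\gamma_0t}I=-\frac{C_s}{2\pi}\int_{-\infty}^{\infty}\frac{\zeta_*\,e^{-tp^2/2}}{p^2+\zeta_*^2}\,dp+\frac{C_s}{\zeta_*\sqrt{2\pi t}}+O(t^{-3/2}).
\]
With $z=\zeta_*\sqrt t$, the integral equals $2\pi e^{z^2/2}(1-\Phi(z))$, and $e^{-\gamma_0t}=e^{-\gamma t-z^2/2}$. Hence
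\[
\eps_s(t)=C_se^{-\gamma t}\Bigl(\Phi(z)+\frac{\Phi'(z)}z\Bigr)+O(e^{-\gamma_0t}t^{-3/2}).
\]
Since $\Omega'(\theta_*)=\zeta_*\zeta'(\theta_*)$, the ratio $C_s/\zeta_*$ is bounded away from zero. The main term is thus at least a constant times $e^{-\gamma_0t}t^{-1/2}$, which proves \eqref{unif}.

For the private attack, $f$ is replaced by $-(1-\rho)c\,\Pi_s/\Omega$, whose only pole in the strip is $\theta=0$. The same substitution, with no pole to subtract, gives \eqref{priv}.
\end{proof}

\section{More asymptotic results}\label{more}
\subsection{Confirmation by depth}
Take $\omega=0$ in Theorem \ref{trans}. Then $\theta=a-ab$ and
\[
\xi=\Xi(b)=\frac{b}{c(a-ab)},\qquad
\hat D(b)=D(b,a-ab)=\frac{b\,\Xi'(b)}{\Xi(b)}+h(1-b)w(b).
\]
On $[1,1+h/a)$, the function $b\,\Xi'(b)/\Xi(b)=1-ab(\Delta+1/(h+a-ab))$ decreases from $1-\rho$ to $-\infty$. Let $b_0$ be its zero. Then $\hat D$ is decreasing and has a unique zero $b_*\in(1,b_0)$. The numbers $\xi_*=\Xi(b_*)$ and $\xi_0=\Xi(b_0)$ satisfy $1<\xi_*<\xi_0$.

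\begin{theorem}\label{depth}
For $s\in[0,\infty]$, as $k\to\infty$,
\[
\hat\eps_s(k)\sim\frac{(1-\rho)\,b_*\,\Xi'(b_*)\,\Pi_s(b_*,a-ab_*)}{\xi_*(\xi_*-1)\,|\hat D'(b_*)|}\;\xi_*^{-k}.
\]
For the private attack, $\Prob(K^0\geq k)=O(\xi^{-k})$ for every $\xi\in(1,\xi_0)$.
\end{theorem}
\begin{proof}
Now $b$, $\Pi_s$, $U$ and $R$ are power series in $\xi$ with nonnegative coefficients. By Pringsheim's theorem, $b$ converges for $|\xi|<\xi_0$ and inverts $\Xi$ on $[1,\xi_0)$.

For $b\in(1,b_0)$, choose $\theta'\in(-h,0)$ with $c(\theta')=b$. Since $b>c(a-ab)$, we have $\theta'<a-ab$, that is, $\Omega(\theta')<0$. By \eqref{Pbound}, $\Pi_s$ is then finite at $b$, and so it too converges for $|\xi|<\xi_0$. For the private attack $R<1$ on $[1,\xi_0)$, which proves the last assertion.

For the optimal attack, the argument in Lemma \ref{contour} shows that $\hat D$ becomes negative before $J$ vanishes. So $U$ and $R$ converge on a disk of radius larger than $\xi_*$, and $R(\xi_*)=1$. The coefficient of $\xi^1$ in $R$ is positive, so $\xi_*$ is the only solution of $R=1$ with $|\xi|\leq\xi_*$. By \eqref{renew}, $\E[\xi^K]$ is meromorphic on a slightly larger disk, and its only pole there is a simple one at $\xi_*$. Computing the residue from \eqref{F} and summing the coefficients from $k$ onward gives the result.
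\end{proof}

\subsection{Reversal of confirmed blocks}
In \cite{lgr,cg1} safety is phrased in terms of blocks that are confirmed and later lost. Say that a \emph{reversal} occurs if, for some $u'\geq u\geq s+t$, a block mined by time $s$ is an ancestor of one block credible at $u$ but not of another block credible at $u'$. Let $\eps^{\rm rev}_s(t)$ be the supremum of the probability of a reversal over all attacks.

\begin{proposition}\label{rev}
For $0<s<\infty$ and $t>0$,
\[
\Prob(l(s)\geq1)\,\eps_s(t)\leq\eps_s^{\rm rev}(t)\leq\eps_s(t).
\]
The factor $\Prob(l(s)\geq1)$ is positive and increases to $1-\pi_0$ as $s\to\infty$. In particular, $\eps_s^{\rm rev}(t)$ is of exact order $e^{-\gamma t}$.
\end{proposition}
\begin{proof}
By \S\ref{model}, under any attack a reversal implies that the settlement time is at least $t$. The law of $T^*$ has no atoms, because $T^*$ includes an exponential holding time in $(0,\infty)$. This gives the upper bound.

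If $l(s)\geq1$ under the optimal attack, then the higher initial tip is an ancestor of exactly one of the two later tips. So $T^*>t$ implies a reversal. By \eqref{lex}, $\Prob(T^*>t\mid l(s)\geq1)\geq\Prob(T^*>t)$.
\end{proof}

\subsection{Short delays and heavy traffic}
We now quantify the gap between the two exponents at both ends of the secure region.

\begin{proposition}\label{limits}
{\rm(i)} For fixed $a<h$ and $\Delta\downarrow0$,
\[
\gamma/\gamma_0=1-\tfrac14\sqrt{h/a}\,(h\Delta)^2+O(\Delta^3).
\]
{\rm(ii)} Fix $h$ and $\Delta$, and put
\[
\delta=h\Delta,\qquad \alpha=\frac{\delta(2+\delta)}{1+\delta},\qquad
\nu=\frac{(1+\delta)^2}{1+(1+\delta)^2}\Bigl(\delta+\delta^2\,\frac{e^\alpha-1-\alpha}{\alpha^2}\Bigr).
\]
As $\rho\uparrow1$, both $\gamma/\gamma_0$ and $\ln\xi_*/\ln\xi_0$ converge to $(1+2\nu)/(1+\nu)^2$. Moreover, for $s=\infty$ and $\lambda\geq0$,
\[
\E[e^{-\lambda\gamma_0T}]\to\frac{2}{\bigl(1+\sqrt{1+\lambda}\bigr)\bigl(1+(1+\nu)(\sqrt{1+\lambda}-1)\bigr)}.
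\]
\end{proposition}
\begin{proof}
(i) Since $w=\Delta+O(\Delta^2)$, equation \eqref{root} gives $\theta_*-\theta_0=h\Delta(c(\theta_0)-1)/\Omega''(\theta_0)+O(\Delta^2)$. Hence
\[
\gamma_0-\gamma=\frac{(h\Delta)^2(c(\theta_0)-1)^2}{2\,\Omega''(\theta_0)}+O(\Delta^3).
\]
At $\Delta=0$ we have $c(\theta_0)=\sqrt{h/a}$, $\Omega''(\theta_0)=2/\sqrt{ah}$ and $\gamma_0=a(c(\theta_0)-1)^2$. The claim follows.

(ii) Let $d=\Delta+1/h$ and $\sigma^2=1+(1+\delta)^{-2}$. As $a\uparrow1/d$, we have $\Omega''(0)=a(d^2+h^{-2})\to d\sigma^2$ and $hw(1)\to\nu\sigma^2$. For $\theta=O(1-\rho)$, Taylor expansion gives
\[
\Omega(\theta)=(1-\rho)\theta+\tfrac12d\sigma^2\theta^2+o((1-\rho)^2),\qquad
D(\theta)=1-\rho+(1+\nu)d\sigma^2\theta+o(1-\rho),
\]
and the second formula holds for $\Omega'$ with $\nu$ replaced by $0$. So $\theta_0\sim-(1-\rho)/(d\sigma^2)$ and $\theta_*\sim\theta_0/(1+\nu)$. Substitution into $\Omega$ gives the limit of $\gamma/\gamma_0$.

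With $b=1-d\theta$, the functions $\hat D(b)$ and $-d^{-1}\ln\Xi(b)$ have these same two expansions. This gives the limit of $\ln\xi_*/\ln\xi_0$.

Finally, the nonnegative solution of $\Omega(\theta)=\lambda\gamma_0$ satisfies $\theta/|\theta_0|\to\sqrt{1+\lambda}-1$. Insert this in \eqref{F} and \eqref{Pinf}.
\end{proof}

\section{Numerical examples}\label{num}
Table \ref{tab} lists rounded values of the two exponents for an adversary with $20\%$ of the mining power. It also lists the heavy-traffic limit of their ratio from Proposition \ref{limits}(ii). At high security levels, the waiting time that is needed exceeds the one suggested by the private attack by the factor $\gamma_0/\gamma$. For this adversary the factor is about $1.8$ when $h\Delta=1$, and about $4.8$ when $h\Delta=2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|c}
 & \multicolumn{4}{c|}{$a=h/4$} & $\rho\uparrow1$\\
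$h\Delta$ & $\rho$ & $\gamma_0/h$ & $\gamma/h$ & $\gamma/\gamma_0$ & $\gamma/\gamma_0$\\
\hline
0.1 & 0.275 & 0.2256 & 0.2244 & 0.99 & 0.997\\
0.5 & 0.375 & 0.1425 & 0.1198 & 0.84 & 0.900\\
1 & 0.500 & 0.0720 & 0.0396 & 0.55 & 0.639\\
2 & 0.750 & 0.0111 & 0.0023 & 0.21 & 0.228
\end{tabular}
\caption{Exponents of the private attack ($\gamma_0$) and of the optimal attack ($\gamma$).}
\label{tab}
\end{table}

Bitcoin lies at the other extreme. With one block per $600$ seconds, $\Delta=10$ seconds and a $10\%$ adversary, we have $h\Delta=0.015$. Proposition \ref{limits}(i) then gives $1-\gamma/\gamma_0\approx2\cdot10^{-4}$, so the exponent of the private attack is nearly correct. At $\gamma_0t=20$ we find $z\approx0.08$, and the factor $\Phi(z)+\Phi'(z)/z$ is about $5$. For such parameters one should use \eqref{unif} and not the pure exponential \eqref{pure}.

\appendix
\section{The pre-mining factor}\label{app}
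We prove \eqref{Pinf} and \eqref{Pbound}. Let $\theta\in(-h,0)$ satisfy $\Omega(\theta)<0$, and put $\Psi(l,r)=c(\theta)^le^{-\theta r}$. Let $\mathcal L$ be the generator of the pre-mining process $(l,r)$.

Adversarial blocks contribute $a(c(\theta)-1)\Psi$ to $\mathcal L\Psi$. If $r>0$, the decrease of $r$ contributes $\theta\Psi$. If $r=0$ and $l\geq1$, then by \eqref{pre} honest blocks contribute $h(e^{-\theta\Delta}/c(\theta)-1)\Psi$, which also equals $\theta\Psi$. Adding the terms for $l=0$, we get
\[
\mathcal L\Psi=\Omega(\theta)\Psi+\psi,\qquad
\psi(l,r)=\mathbf 1_{\{l=0\}}\bigl(he^{-\theta\Delta}-he^{-\theta r}-\theta\,\mathbf 1_{\{r=0\}}\bigr),
\]
with $0\leq\psi\leq h(1+e^{h\Delta})$. The lead is bounded by a Poisson count, so Dynkin's formula applies. It gives
\begin{equation}\label{dyn}
\Pi_s(\theta)=e^{s\Omega(\theta)}+\int_0^se^{(s-u)\Omega(\theta)}\,\E\,\psi(l(u),r(u))\,du.
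\end{equation}

The same drift relation shows that the return times to $\{l=0\}$ have bounded means. From there the process reaches $(0,0)$ before the next arrival with probability at least $Q$. In that state it regenerates and stays for an exponential time. Hence $(l(u),r(u))$ converges in total variation to a stationary law. Now \eqref{Pbound} follows from \eqref{dyn}, with Fatou's lemma for $s=\infty$. Applied with a slightly smaller $\theta$, this bound gives uniform integrability. We may therefore let $s\to\infty$ in \eqref{dyn}, and obtain $\Pi_\infty(\theta)=-\E\psi/\Omega(\theta)$ under the stationary law.

After the first arrival, $l=0$ holds exactly when the latest arrival took the process to $(0,\Delta)$. In stationarity, given $l=0$, the time $A$ since that arrival is therefore exponential with rate $a+h$, and $r=\max(\Delta-A,0)$. It follows that
\[
\E\psi=-\theta\,\pi_0\Bigl[Q+h\,\frac{e^{-\theta\Delta}-Q}{a+h-\theta}\Bigr].
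\]
This is the first formula in \eqref{Pinf}, and it extends to $\re\theta\geq\theta_0$ by analyticity. The value of $\pi_0$ follows by letting $\theta\uparrow0$, since then $\Pi_\infty(\theta)\to1$ and $\theta/\Omega(\theta)\to1/(1-\rho)$.

\begin{thebibliography}{99}
\bibitem{blum} E.~Blum, A.~Kiayias, C.~Moore, S.~Quader and A.~Russell. The combinatorics of the longest-chain rule: linear consistency for proof-of-stake blockchains. In \emph{Proc. ACM--SIAM SODA}, 2020.
\bibitem{cg1} S.-J.~Cao and D.~Guo. Security, latency, and throughput of proof-of-work Nakamoto consensus. arXiv:2312.05506.
\bibitem{cg2} S.-J.~Cao and D.~Guo. How to beat Nakamoto in the race. In \emph{Proc. ACM CCS}, 2025.
\bibitem{dembo} A.~Dembo, S.~Kannan, E.N.~Tas, D.~Tse, P.~Viswanath, X.~Wang and O.~Zeitouni. Everything is a race and Nakamoto always wins. In \emph{Proc. ACM CCS}, 2020. arXiv:2005.10484.
\bibitem{du} M.~Doger and S.~Ulukus. Refined Bitcoin security-latency under network delay. arXiv:2212.01372.
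\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{gkl} J.~Garay, A.~Kiayias and N.~Leonardos. The Bitcoin backbone protocol: analysis and applications. In \emph{Proc. EUROCRYPT}, 2015.
\bibitem{gkr} P.~Ga\v{z}i, A.~Kiayias and A.~Russell. Tight consistency bounds for Bitcoin. In \emph{Proc. ACM CCS}, 2020.
\bibitem{grr} P.~Ga\v{z}i, L.~Ren and A.~Russell. Practical settlement bounds for proof-of-work blockchains. In \emph{Proc. ACM CCS}, 2022.
\bibitem{giacomin} G.~Giacomin. \emph{Random Polymer Models}. Imperial College Press, 2007.
\bibitem{gr} D.~Guo and L.~Ren. Bitcoin's latency--security analysis made simple. arXiv:2203.06357.
\bibitem{jlm} A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and B.W.J.~Mathijsen. Novel heavy-traffic regimes for large-scale service systems. arXiv:1411.5251.
\bibitem{lgr} J.~Li, D.~Guo and L.~Ren. Close latency--security trade-off for the Nakamoto consensus. arXiv:2011.14051.
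\bibitem{nakamoto} S.~Nakamoto. Bitcoin: a peer-to-peer electronic cash system. 2008.
\bibitem{pss} R.~Pass, L.~Seeman and A.~Shelat. Analysis of the blockchain protocol in asynchronous networks. In \emph{Proc. EUROCRYPT}, 2017.
\bibitem{sz} Y.~Sompolinsky and A.~Zohar. Bitcoin's security model revisited. arXiv:1605.09193.
\bibitem{takacs} L.~Tak\'acs. \emph{Introduction to the Theory of Queues}. Oxford University Press, 1962.
\bibitem{vdw} B.L.~van der Waerden. On the method of saddle points. \emph{Appl. Sci. Res. B}, 2:33--45, 1951.
\bibitem{widder} D.V.~Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\end{thebibliography}

\end{document}
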